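# The limiting isotropic constant of Gaussian polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the convex hull, or the symmetric convex hull, of $N$ independent standard Gaussian vectors in $\mathbb R^n$. We prove that with high probability the isotropic constant of $P$ equals an explicit function of $N/n$, up to an error that is polynomially small in $n$, uniformly over all $N>n$. This function interpolates between the value for the simplex (or cross-polytope) and the value for the Euclidean ball. The main step shows that random orthogonal projections of the simplex and of the cross-polytope are almost isotropic.

## 1. Introduction

The isotropic constant of a convex body $P\subset\mathbb R^n$ is the affine invariant
$$L_P=\frac{(\det\operatorname{Cov}P)^{1/(2n)}}{\operatorname{vol}(P)^{1/n}},$$
where $\operatorname{Cov}P$ is the covariance matrix of the uniform distribution on $P$. It is classical that
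$$L_P\ge L_{B_2^n}\ge(2\pi e)^{-1/2},\qquad L_{B_2^n}=(2\pi e)^{-1/2}+O\Big(\frac{\log n}{n}\Big).\tag{1}$$

Let $N>n\ge2$, let $G_1,\dots,G_N$ be independent standard Gaussian vectors in $\mathbb R^n$, and put
$$P_1=\operatorname{conv}\{G_1,\dots,G_N\},\qquad P_2=\operatorname{conv}\{\pm G_1,\dots,\pm G_N\},\qquad \alpha=N/n .$$
Throughout, $c,C,C_0,\dots$ denote positive universal constants.

### Previous results

Klartag and Kozma [12] proved that $L_{P_1},L_{P_2}\le C$ with probability at least $1-Ce^{-cn}$. Their result was extended to other distributions, for instance in [2, 6, 17].

The bound $L_P\le C$ is now known for every convex body, by the theorem of Klartag and Lehec [13], which builds on work of Guan [9]. The recent preprint [15] gives the sharp form: the simplex is the maximizer, so $L_P\le 1/e+o(1)$.

The strongest result we know of for Gaussian polytopes is due to Kur and Pathak [14, Theorem 4]. Working with the symmetric model and $N\ge Cn$, they prove that
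$$L_{P_2}=\big(1+O(\log^{-2}\alpha)\big)L_{B_2^n}\quad\text{with probability at least }1-\exp(-cn/\log^2\alpha).\tag{2}$$

These results do not show that $L_{P_\kappa}$ converges when $N/n$ is fixed. They also leave open whether the error term in (2) has the correct order.

### New results

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $\kappa\in\{1,2\}$ set
$$F=\Phi\quad(\kappa=1),\qquad F=(2\Phi-1)_+\quad(\kappa=2).$$
For $\alpha>1$ let $t$ be the unique positive solution of
$$tF(t)=(\alpha-1)\,\kappa\varphi(t),\tag{3}$$
and define
$$\sigma^2=t^2+2-\frac{2-\kappa}{\alpha},\qquad 
\boxed{\ \ell_\kappa(\alpha)=\frac{\sigma\,e^{t^2/2}}{\kappa\,e\,\alpha\,F(t)^{\alpha-1}}\Big(1-\frac1\alpha\Big)^{(\alpha-1)/2}.\ }$$

**Theorem 1.** Let $\kappa\in\{1,2\}$ and $N>n\ge 2$.

(a) If $\log n\le u\le cn$, then with probability at least $1-Ce^{-u}$,
$$L_{P_\kappa}\le \ell_\kappa(\alpha)+C\Big(\frac{\sqrt{u/n}}{\log(2\alpha)}+\frac un\Big).$$

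(b) With probability at least $1-C\exp(-n^{1/3})$,
$$L_{P_\kappa}\ge \ell_\kappa(\alpha)-C\min\Big\{\frac{\log^3N}{n^{1/12}},\ \frac1{\log^2(2\alpha)}\Big\}.$$

In particular, for every $N>n$, with probability at least $1-C\exp(-n^{1/3})$,
$$|L_{P_\kappa}-\ell_\kappa(N/n)|\le Cn^{-1/30}.\tag{4}$$

The functions $\ell_\kappa$ are continuous, with the following values.

| | $\alpha\to1$ | $\alpha=2$ | $\alpha\to\infty$ |
|---|---|---|---|
| $\ell_1$ | $1/e\approx0.368$ | $\approx0.282$ | $(2\pi e)^{-1/2}\approx0.242$ |
| $\ell_2$ | $1/(e\sqrt2)\approx0.260$ | $\approx0.257$ | $(2\pi e)^{-1/2}\approx0.242$ |

Thus every number between the limiting constants of the ball and of the simplex is the limiting isotropic constant of a sequence of Gaussian polytopes.

Part (a) with $u=cn$ gives the Klartag–Kozma bound. With $u=cn/\log^2(2\alpha)$, whenever this is at least $\log n$, it gives (2), up to constants, for both models. The matching lower bound (b) also yields the exact form of (2).

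**Corollary 2.** If $n\to\infty$, $N/n\to\infty$ and $\log N=o(n^{1/60})$, then for $\kappa=1,2$,
$$\log^2(N/n)\Big(\frac{L_{P_\kappa}}{L_{B_2^n}}-1\Big)\longrightarrow\frac12\qquad\text{in probability.}$$

We do not claim that the exponents of $n$ are optimal. For $\log N\ge n^{1/60}$, part (b) says no more than (1).

The proof uses the following inequality, which holds for arbitrary convex sets. Related reverse Hölder inequalities, governed by parameters of the body, appear in [16]. A *Haar matrix* is a uniformly distributed matrix with orthonormal rows.

**Theorem 3.** Let $S\subset\mathbb R^m$ be a compact convex set of dimension at least $k$. Let $\Gamma$ be a $k\times m$ standard Gaussian or Haar matrix, and put $V=\operatorname{vol}_k(\Gamma S)$. Then
$$(\mathbb EV^p)^{1/p}\le(ek)^p\,\mathbb EV\quad(p\ge1),\qquad \mathbb EV^{-1/2}\le(ek)^C(\mathbb EV)^{-1/2}.$$

**Outline.** We replace $P_\kappa$ by an affine image $Q$, a rescaled random orthogonal projection of a simplex or cross-polytope. Theorem 3 and a facet computation determine the volume of $Q$ and the trace of its second moment matrix. This gives (a).

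For (b) we need the determinant, so we must show that almost all eigenvalues are close to their average. We bound the Laplace transform of $Q$ in a fixed direction, using intrinsic volumes of slices. Theorem 3 upgrades this to a bound on high moments. These moments are strong enough to test the Laplace transform on subspaces that depend on $Q$.

## 2. Preliminaries

We fix $\kappa$ and write $\ell=\ell_\kappa(\alpha)$. By adjusting $C$, we may assume that $n$ exceeds any given universal constant. We write $\|\cdot\|$ and $\|\cdot\|_{\rm tr}$ for the operator and trace norms, and $V_k$ for the $k$-th intrinsic volume. The symbol $n^{O(1)}$ denotes a factor between $n^{-C}$ and $n^C$.

Let $\chi_j$ be the length of a standard Gaussian vector in $\mathbb R^j$, and put $D_k=\prod_{j=1}^k\mathbb E\chi_j$. Recall that $\mathbb E\chi_j=\sqrt j\,e^{O(1/j)}$ and $\mathbb E\chi_j\ge\sqrt{j/2}$.

### Standard facts

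**(F1)** If $f$ is a $b$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{p(f-\mathbb Ef)}\le e^{p^2b^2/2}$ for all real $p$. If $Z$ is a convex combination of independent $\chi^2_m$ variables, then $|Z/m-1|\le C(\sqrt{u/m}+u/m)$ with probability at least $1-2e^{-u}$.

**(F2)** Let $f$ be a seminorm of a log-concave random vector, with $\mathbb Ef=1$. Then $\mathbb P(f\ge Cr)\le e^{-r}$ for $r\ge1$ (Borell's lemma, see [5]), and $\mathbb Ef^{-3/4}\le C$ (Guédon [10]).

**(F3)** A $k\times m$ standard Gaussian matrix with $k\le m$ factors as $\Gamma=W^{1/2}U$. Here $W=\Gamma\Gamma^{T}$, and $U$ is a Haar matrix independent of $W$. The variable $\sqrt{\det W}$ is distributed as a product of independent $\chi_{m-k+1},\dots,\chi_m$. For compact convex $S$, Tsirelson's formula [18] gives
$$\mathbb E\operatorname{vol}_k(\Gamma S)=D_kV_k(S),\qquad\text{and hence}\qquad \mathbb E\operatorname{vol}_k(US)=\frac{D_kV_k(S)}{\prod_{j=m-k+1}^m\mathbb E\chi_j}.$$

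**(F4)** For compact convex $S\neq\emptyset$ and a standard Gaussian vector $\xi$, the Wills functional satisfies [18, 19]
$$\sum_{k\ge0}(2\pi)^{-k/2}V_k(S)=\mathbb E\exp\Big(\sup_{z\in S}\big[\langle\xi,z\rangle-|z|^2/2\big]\Big).$$

**(F5)** A convex body $P\subset\mathbb R^n$ is contained in a translate of $(n+1)(\operatorname{Cov}P)^{1/2}B_2^n$ [11].

### The function $\ell$

**Lemma 4.** We have $t\ge c\min\{1,\alpha-1\}$, $\sigma^2\ge 1+t^2$, and $c\log(2\alpha)\le\sigma^2\le C\log(2\alpha)$. The function $\ell_\kappa$ is continuous and bounded, and it tends to $1/(e\sqrt\kappa)$ as $\alpha\to1$. As $\alpha\to\infty$,
$$\sqrt{2\pi e}\,\ell_\kappa(\alpha)=1+\frac1{2\log^2\alpha}+O\Big(\frac{\log\log\alpha}{\log^3\alpha}\Big).\tag{5}$$

*Proof.* Equation (3) reads $tF(t)e^{t^2/2}=\kappa(\alpha-1)/\sqrt{2\pi}$, and its left side increases from $0$ to $\infty$. This gives the bounds on $t$ and $\sigma$, continuity, and the limit at $1$. It also gives $t^2=2\log\alpha+O(\log\log\alpha)$ at infinity.

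By (3),
$$\ell=\frac{\sigma}{t}\cdot\frac{(1-1/\alpha)^{(\alpha+1)/2}}{e\sqrt{2\pi}\,F(t)^{\alpha}}.$$
The Gaussian tail expansion $1-F(t)=\kappa\varphi(t)t^{-1}(1-t^{-2}+3t^{-4}+O(t^{-6}))$ and (3) give
$$-\alpha\log F(t)=1-t^{-2}+3t^{-4}+O(t^{-6}).$$
Also $\log(\sigma/t)=t^{-2}-t^{-4}+O(t^{-6})$. Hence $\log(\sqrt{2\pi e}\,\ell)=2t^{-4}+O(t^{-6})$, which proves (5) and boundedness. ∎

### The orthogonal model

For $\kappa=1$ put
$$o=\tfrac1N(1,\dots,1),\qquad H=o^\perp,\qquad B=\operatorname{conv}\{e_1,\dots,e_N\}-o.$$
For $\kappa=2$ put $o=0$, $H=\mathbb R^N$ and $B=\operatorname{conv}\{\pm e_1,\dots,\pm e_N\}$.

Let $d=\dim H\in\{N-1,N\}$. In both cases $B$ lies in the unit ball of $H$ and contains the ball of radius $1/N$ in $H$.

Let $G$ be the matrix with columns $G_i$, so that $GB$ is a translate of $P_\kappa$. Factor $G|_H=W^{1/2}U$ as in (F3), and extend $U$ by zero on $H^\perp$. Define
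$$\rho=\frac{\sqrt{nN}}{\sigma}\in[1,N],\qquad Q=\rho\,UB,\qquad \overline V=\mathbb E\operatorname{vol}Q .$$
Then $L_Q=L_{P_\kappa}$.

Given $U$, let $X$ be uniform in $Q$. We write $\mathbb E_X$ and $\mathbb P_X$ for expectation and probability with respect to $X$ alone, and put
$$\Sigma=\mathbb E_X\,XX^T.$$

## 3. Proof of Theorem 3

First let $\Gamma$ be Gaussian, with rows $g_1,\dots,g_k$. The function $V=V(g_1,\dots,g_k)$ is invariant under row operations of determinant $\pm1$.

It is also a seminorm in each row. Indeed, if $\Gamma'$ consists of the rows other than $g$, then $V$ is the integral over $x\in\Gamma'S$ of
$$\max_{z\in S,\ \Gamma'z=x}\langle g,z\rangle-\min_{z\in S,\ \Gamma'z=x}\langle g,z\rangle.$$

Let $M_i=\mathbb E[V\mid g_1,\dots,g_i]$, which is almost surely positive. Fix $g_1,\dots,g_{i-1}$ and put $j=k-i+1$. Then $M_i/M_{i-1}=f(g_i)$ for a seminorm $f$ with $\mathbb Ef(g_i)=1$.

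**Claim.** For every unit vector $w$, we have $f(w)\le1/\mathbb E\chi_j$.

Write the last $j$ rows as $\xi w^T+\Gamma_0$. Here $\xi$ is standard Gaussian in $\mathbb R^j$, and $\Gamma_0$ is independent of $\xi$, with independent standard Gaussian rows in $w^\perp$.

Apply to these rows an orthogonal matrix, depending only on $\xi$, that maps $\xi$ to $(|\xi|,0,\dots,0)$. This does not change $V$. The rows become
$$|\xi|w+g_i',\ g'_{i+1},\ \dots,\ g'_k,$$
where the $g'_l$ are independent standard Gaussian vectors in $w^\perp$, independent of $\xi$. Jensen's inequality in $g_i'$ gives
$$M_{i-1}\ge\mathbb E\chi_j\cdot\mathbb EV(g_1,\dots,g_{i-1},w,g'_{i+1},\dots,g'_k).$$
Adding independent Gaussian multiples of the row $w$ to the later rows does not change $V$. So the last expectation equals $M_{i-1}f(w)$, and the claim follows.

By the claim, $f$ is $\sqrt{2/j}$-Lipschitz. Thus (F1) gives
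$$\mathbb Ef^p\le\mathbb Ee^{p(f-1)}\le e^{p^2/j}.$$
For $x>0$,
$$x^{-1/2}-1+\frac{x-1}2=\frac{(\sqrt x-1)^2(\sqrt x+2)}{2\sqrt x}\le\frac{(x-1)^2}{\sqrt x}.$$
Hölder's inequality, (F1) and (F2) therefore give
$$\mathbb Ef^{-1/2}\le1+\big(\mathbb E(f-1)^6\big)^{1/3}\big(\mathbb Ef^{-3/4}\big)^{2/3}\le1+C/j.$$
Multiplying these conditional estimates over $j=1,\dots,k$ proves the Gaussian case.

For the Haar case, (F3) shows that $\operatorname{vol}(US)/\mathbb E\operatorname{vol}(US)$ is the conditional expectation of $\operatorname{vol}(\Gamma S)/\mathbb E\operatorname{vol}(\Gamma S)$ given $U$. The functions $x^p$ and $x^{-1/2}$ are convex, so Jensen's inequality finishes the proof. ∎

By Markov's inequality, if $V$ is either $\operatorname{vol}(GB)$ or $\operatorname{vol}Q$, and $u\ge\log n$, then
$$\mathbb P\big(e^{-Cu}\,\mathbb EV\le V\le e^u\,\mathbb EV\big)\ge1-2e^{-u}.\tag{6}$$

## 4. Volume, trace, and the upper bound

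As in [12], we decompose $GB$ into cones over its facets. The law of a Gaussian facet is also the main tool in [8, 14]. Formula (8) below is classical (see [1, 3, 4]), and (3) is the saddle point equation for the corresponding external angles (see [7]). We include the derivations because we need the joint law of several facet parameters.

### One facet

Almost surely all facets of $GB$ are simplices. There are $\kappa^n\binom Nn$ candidates, and by symmetry it suffices to consider one of them:
$$\mathcal F=G\big(\operatorname{conv}\{e_1,\dots,e_n\}-o\big).$$
Let $z$ be uniform in $\operatorname{conv}\{e_1,\dots,e_n\}-o$, and let $E$ be the $(n-1)$-dimensional linear space parallel to this simplex.

Let $J$ be the Jacobian of $G|_E$. It is distributed as a product of independent $\chi_2,\dots,\chi_n$. Choose one of the two unit normals $\nu$ to $GE$ by a fair coin, and set
$$y=G^T\nu,\qquad G_\perp=(I-\nu\nu^T)G.$$
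Conditioning on $G|_E$ and $\nu$ shows that $y$ is standard Gaussian in $E^\perp$ and independent of $(J,G_\perp)$. Thus $y_1=\dots=y_n=:h$ has law $\mathcal N(0,1/n)$, and $y_{n+1},\dots,y_N$ are independent standard normal variables, independent of $h$.

The simplex $\mathcal F$ is a facet with outer normal $\nu$ precisely on the event
$$\mathcal C=\{y_j\le h\ \text{ for all }j>n\}\quad(\kappa=1),\qquad \mathcal C=\{|y_j|\le h\ \text{ for all }j>n\}\quad(\kappa=2).$$
Write $\mathbb P_{\mathcal C}$ and $\mathbb E_{\mathcal C}$ for conditioning on $\mathcal C$. Define
$$a=\langle y,z\rangle=h-\langle y,o\rangle,\qquad q=\mathbb E_z|Gz|^2=a^2+\mathbb E_z|G_\perp z|^2 .$$
The number $q$ is the average of $|x|^2$ over $\mathcal F$. On $\mathcal C$, the number $a\ge0$ is the distance from the origin to the hyperplane of $\mathcal F$. The cone $\operatorname{conv}(0,\mathcal F)$ then has volume $aJ\sqrt n/n!$.

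If $\kappa=1$, then $\mathcal C$ depends only on the projection of $y$ onto $H$. So $\langle y,o\rangle\sim\mathcal N(0,1/N)$ is independent of $\mathcal C$. If $\kappa=2$, then $\langle y,o\rangle=0$.

Under $\mathbb P_{\mathcal C}$, the density of $h$ is proportional to
$$e^{-\Psi(h)}:=e^{-nh^2/2}F(h)^{N-n}.$$
Since $F$ is log-concave, $\Psi''\ge n$ where $\Psi$ is finite. By (3), $\Psi$ is minimal at $t$. Put $\Theta=e^{-\Psi(t)}$.

**Lemma 5.** We have $n^{-C}\le\ell^{\,n}\,\overline V\le n^C\sigma$, and
$$V_n(B)\ge n^{-C}\Big(\frac{e\sqrt{2\pi}\,t}{n}\Big)^n\Big(\frac{\alpha F(t)}{\alpha-1}\Big)^N.\tag{7}$$

*Proof.* Summing the cone volumes, with a factor $2$ for the choice of $\nu$, gives
$$D_nV_n(B)=\mathbb E\operatorname{vol}(GB)=\kappa^n\binom Nn\frac{2\sqrt n}{n!}\,\mathbb EJ\cdot\mathbb E[a\mathbf 1_{\mathcal C}].$$
Here $\mathbb EJ=D_n\sqrt{\pi/2}$ and $\mathbb E[a\mathbf 1_{\mathcal C}]=\mathbb E[h\mathbf 1_{\mathcal C}]$. Therefore
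$$V_n(B)=\frac{\kappa^n}{n!}\binom Nn\,\mathcal I,\qquad \mathcal I=n\int he^{-\Psi(h)}\,dh=\int e^{-nh^2/2}\,d\big(F^{N-n}\big)(h).\tag{8}$$

The first expression for $\mathcal I$ gives
$$\mathcal I\le n\Theta\int|h|e^{-n(h-t)^2/2}dh\le Cn\sigma\Theta.$$
Restricting the second expression to $[-t,t]$, and using $t\ge c/n$, gives
$$\mathcal I\ge\Theta\Big(1-\big(F(-t)/F(t)\big)^{N-n}\Big)\ge\Theta\big(F(t)-F(-t)\big)\ge c\Theta/n .$$

By Stirling's formula, uniformly in $N>n$,
$$n!=n^{O(1)}(n/e)^n,\qquad\binom Nn=n^{O(1)}\frac{\alpha^N}{(\alpha-1)^{N-n}}.$$
Inserting these estimates and $\kappa e^{-t^2/2}=\sqrt{2\pi}\,tF(t)/(\alpha-1)$ into (8) proves (7).

Finally, $\binom dn=n^{O(1)}\binom Nn$, so (F3) gives
$$\overline V=n^{O(1)}\rho^n\binom Nn^{-1/2}V_n(B)=n^{O(1)}\,\ell^{-n}\,\mathcal I/\Theta.\qquad∎$$

**Lemma 6.** Put $\omega(u)=\sqrt{u/n}+u/n$. For all $p\ge1$,
$$(\mathbb E_{\mathcal C}|q-\sigma^2|^p)^{1/p}\le C\omega(p).$$

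*Proof.* It suffices to show that for all $u\ge1$ we have $|q-\sigma^2|\le C\omega(u)$ with $\mathbb P_{\mathcal C}$-probability at least $1-Ce^{-u}$.

*The normal part.* By (3), for $h>0$,
$$\frac{\Psi'(h)}n=h-t\,\frac{F(t)}{F(h)}\,e^{-(h^2-t^2)/2}.$$
This is at least $h(1-e^{-(h^2-t^2)/2})$ when $h\ge t$, and at most that quantity when $0<h\le t$. Integrating from $t$, we get for $h\ge0$
$$\Psi(h)-\Psi(t)\ge n(e^{-x}-1+x)\ge cn\min\{|x|,x^2\},\qquad x=\frac{h^2-t^2}2.$$

For $h_1\ge t$, convexity of $\Psi$ gives
$$\mathbb P_{\mathcal C}(h\ge h_1)\le\frac{\int_0^\infty e^{-\Psi(h_1+r)}dr}{\int_0^\infty e^{-\Psi(t+r)}dr}\le e^{-(\Psi(h_1)-\Psi(t))}.$$
The same bound holds for $\mathbb P_{\mathcal C}(h\le h_1)$ when $h_1\le t$.

Consequently, with $\mathbb P_{\mathcal C}$-probability at least $1-Ce^{-u}$,
$$|h_+^2-t^2|\le C\omega(u),\qquad |a-h_+|\le|\langle y,o\rangle|\le C\sqrt{u/N}.$$
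Since $t^2\le C\alpha$, these bounds imply $|a^2-t^2|\le C\omega(u)$.

*The tangential part.* The variable $\mathbb E_z|G_\perp z|^2=q-a^2$ is independent of $y$. We may therefore estimate it under the unconditioned law. The second moments of the simplex give
$$n\,\mathbb E_z|z|^2=\frac{2n}{n+1}-\frac{2-\kappa}\alpha=\sigma^2-t^2+O(1/n).$$
Without conditioning, $q/\mathbb E_z|z|^2$ is a convex combination of independent $\chi_n^2$ variables, and $a$ is centered Gaussian with variance at most $2/n$. By (F1),
$$\big|\mathbb E_z|G_\perp z|^2-(\sigma^2-t^2)\big|\le C\omega(u)$$
with probability at least $1-Ce^{-u}$. Adding the two parts proves the lemma. ∎

**Proposition 7.** If $\log n\le u\le cn$, then with probability at least $1-Ce^{-u}$,
$$\Big|\frac{\operatorname{tr}\Sigma}n-1\Big|\le C\Big(\frac{\sqrt{u/n}}{\sigma^2}+\frac1n\Big).$$

*Proof.* Let $V=\operatorname{vol}(GB)$. Let $\bar q$ be the mean of the facet averages of $|x|^2$, where each facet is weighted by the volume of its cone. The average of $|x|^2$ over $GB$ is then $\frac n{n+2}\bar q$.

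The conditional law of $y$ given $\mathcal C$ is log-concave, and $a=|a|$ on $\mathcal C$. So (F2) gives $\mathbb E_{\mathcal C}a^2\le C(\mathbb E_{\mathcal C}a)^2$. Also $\mathbb EJ^2\le n^C(\mathbb EJ)^2$, and $J$ is independent of $y$. By Jensen's inequality, Cauchy–Schwarz and Lemma 6,
$$\frac{\mathbb E\big[V|\bar q-\sigma^2|^u\big]}{\mathbb EV}\le\frac{\mathbb E_{\mathcal C}\big[aJ|q-\sigma^2|^u\big]}{\mathbb E_{\mathcal C}[aJ]}\le n^C\big(C\sqrt{u/n}\big)^u .$$
Markov's inequality, (6) and $u\ge\log n$ now give $|\bar q-\sigma^2|\le C\sqrt{u/n}$ with probability at least $1-3e^{-u}$.

Since $GB=\rho^{-1}W^{1/2}Q$,
$$\frac n{n+2}\,\bar q=\frac{\operatorname{tr}(W\Sigma)}{\rho^2}=\sigma^2\cdot\frac{\operatorname{tr}\Sigma}n\cdot\frac ZN,\qquad Z=\frac{\operatorname{tr}(W\Sigma)}{\operatorname{tr}\Sigma}.$$
Given $U$, the variable $Z$ is a convex combination of independent $\chi_d^2$ variables. So $|Z/N-1|\le C\sqrt{u/N}\le\frac12$ with probability at least $1-2e^{-u}$. Finally, $\sqrt{u/N}\le C\sqrt{u/n}/\sigma^2$ by Lemma 4. ∎

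**Proof of Theorem 1(a).** Since $\operatorname{Cov}Q\preceq\Sigma$, the arithmetic–geometric mean inequality gives
$$L_Q\le(\operatorname{tr}\Sigma/n)^{1/2}\,(\operatorname{vol}Q)^{-1/n}.$$
By (6) and Lemma 5, $(\operatorname{vol}Q)^{-1/n}\le\ell e^{Cu/n}$ with probability at least $1-2e^{-u}$. Now apply Proposition 7 and Lemma 4. ∎

## 5. Slices and the Laplace transform

The constant $\sigma^2$ from the facet computation reappears in the next lemma, through a different calculation. This agreement is what will force $Q$ to be almost isotropic.

**Lemma 8.** There are constants $c_0\in(0,\frac12)$ and $C_0$ with the following property. Let $v\in H$ satisfy $\sigma^2\|v\|_\infty\le\eta\le c_0$. Let $s\in\mathbb R$, and put $S=\{z\in B:\langle v,z\rangle=s\}$. Then
$$V_{n-1}(S)\le n^C\,V_n(B)\exp\Big(-ns+(1+C_0\eta)\frac{\sigma^2|v|^2}{2\alpha}\Big).$$

*Proof.* Assume $S\neq\emptyset$, and put $R=n/t\le Cn^2$. Every $z\in R(S+o)$ satisfies $t\sum_i|z_i|\le n$ and $t\langle v,z\rangle=ns$. If $\kappa=1$, it also satisfies $z_i\ge0$ for all $i$. For such $z$,
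$$\langle\xi,z\rangle-\frac{|z|^2}2\le n-ns+\sum_{i=1}^N\Big[(\xi_i+tv_i)z_i-t|z_i|-\frac{z_i^2}2\Big].$$
Maximize each summand separately, over $z_i\ge0$ if $\kappa=1$ and over $z_i\in\mathbb R$ if $\kappa=2$. The maxima are $\frac12(\xi_i+tv_i-t)_+^2$ and $\frac12(|\xi_i+tv_i|-t)_+^2$, respectively.

For $r>0$, direct integration gives
$$g(r):=\mathbb E\,e^{(\xi_1-r)_+^2/2}=\Phi(r)+\frac{\varphi(r)}r.$$
For $|b|<1$ define
$$m(b)=g(t-tb)+(\kappa-1)\big(g(t+tb)-1\big).$$
Apply (F4) to $R(S+o)$ and keep only the term $k=n-1$. This gives
$$V_{n-1}(S)\le\Big(\frac{\sqrt{2\pi}}R\Big)^{n-1}e^{n-ns}\prod_{i=1}^Nm(v_i).$$
By (3),
$$m(0)=F(t)+\frac{\kappa\varphi(t)}t=\frac{\alpha F(t)}{\alpha-1}=\frac{\alpha\kappa\varphi(t)}t .$$
Put $\psi=\log(m/m(0))$. Comparing with (7), we obtain
$$V_{n-1}(S)\le n^CV_n(B)\exp\Big(-ns+\sum_i\psi(v_i)\Big).\tag{9}$$

It remains to expand $\psi$. We have
$$g'(r)=-\frac{\varphi(r)}{r^2},\qquad g''(r)=\varphi(r)\frac{r^2+2}{r^3},\qquad g'''(r)=-\varphi(r)\frac{r^4+3r^2+6}{r^4}.$$
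Therefore
$$\psi'(0)=\frac{2-\kappa}\alpha,\qquad\psi''(0)=\frac{t^2+2}\alpha-\frac{2-\kappa}{\alpha^2}=\frac{\sigma^2}\alpha .$$

If $|b|\le1/(2\sigma^2)$, then $r=t(1\pm b)$ lies in $[t/2,3t/2]$ and $\varphi(r)\le C\varphi(t)$. Hence
$$|m^{(j)}(b)|\le C\,m(0)\,\sigma^{2j-2}/\alpha\qquad(j=1,2,3).$$
For $c_0$ small and $|b|\le c_0/\sigma^2$, it follows that $m(b)\ge m(0)/2$ and $|\psi'''(b)|\le C\sigma^4/\alpha$.

Finally, $\psi'(0)\sum_iv_i=0$, because either $\kappa=2$ or $\sum_i v_i=0$. Taylor's formula in (9) finishes the proof. ∎

Put $u_i=\sqrt\alpha\,Ue_i\in\mathbb R^n$. For $0<\eta\le c_0$ define
$$\Omega_\eta=\Big\{\theta\in\mathbb R^n:\ \sigma\max_i|\langle u_i,\theta\rangle|\le\eta\Big\},$$
$$Y_\eta(\theta)=\mathbf 1_{\Omega_\eta}(\theta)\;e^{-(1+C_0\eta)|\theta|^2/2}\;\frac1{\overline V}\int_Qe^{\langle\theta,x\rangle}\,dx .$$
Since $\sum_i\langle u_i,\theta\rangle^2=\alpha|\theta|^2$, we have $\Omega_\eta\subset\sqrt n\,B_2^n$.

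**Proposition 9.** For all $\theta\ne0$, $0<\eta\le c_0$ and $p\ge1$, we have $\mathbb E\,Y_\eta(\theta)^p\le N^{Cp^2}$.

*Proof.* Condition on $v=(\sqrt\alpha/\sigma)U^T\theta\in H$. Then $\sigma^2|v|^2/\alpha=|\theta|^2$. Moreover $\theta\in\Omega_\eta$ if and only if $\sigma^2\|v\|_\infty\le\eta$. We may assume that this holds, since otherwise $Y_\eta(\theta)=0$.

Given $v$, the restriction $U':H\cap v^\perp\to\theta^\perp$ of $U$ is an $(n-1)\times(d-1)$ Haar matrix. Let $A(r)$ be the $(n-1)$-dimensional volume of the section $\{x\in Q:\langle\theta,x\rangle=|\theta|r\}$.

Since $\langle\theta,\rho Uz\rangle=n\langle v,z\rangle$, this section is $\rho US$, where $S$ is the slice of Lemma 8 with $ns=|\theta|r$. Translate $S$ into $H\cap v^\perp$ and apply (F3) to $U'$. With Lemma 8, this gives
$$\frac{\mathbb E[A(r)\mid v]}{\overline V}=\frac{\mathbb E\chi_d}{\rho\,\mathbb E\chi_n}\cdot\frac{V_{n-1}(S)}{V_n(B)}\le N^C\,e^{-|\theta|r+(1+C_0\eta)|\theta|^2/2}.$$
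By Theorem 3, the conditional $L^p$ norm of $A(r)$ is at most $(en)^p\,\mathbb E[A(r)\mid v]$. (If $\dim S<n-1$, then $A(r)=0$.) Now apply Minkowski's integral inequality to
$$\int_Qe^{\langle\theta,x\rangle}dx=\int_{-\rho}^{\rho}e^{|\theta|r}A(r)\,dr,$$
and use $\rho\le N$. ∎

## 6. Almost isotropy and the lower bound

Put
$$\Lambda=\log N,\qquad\delta=\Lambda^2n^{-1/12}.$$

**Theorem 10.** If $\Lambda\le n^{1/36}$, then with probability at least $1-C\exp(-n^{1/3})$,
$$\frac1n\,\|\operatorname{Cov}Q-I\|_{\rm tr}\le C\delta .$$

*Proof.* Note that $\delta\le n^{-1/36}$ and $\sigma^2\le C\Lambda$. With probability at least $1-C\exp(-n^{1/3})$,
$$\operatorname{vol}Q\ge e^{-Cn^{1/3}}\,\overline V,\qquad|\operatorname{tr}\Sigma-n|\le Cn^{2/3},\qquad\max_i|u_i|\le C.\tag{10}$$
The first two bounds are (6) and Proposition 7. The third follows from a union bound and the standard estimate $\mathbb P(|Ue_i|^2>Cn/d)\le e^{-2n}$ for a random projection of a fixed vector.

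We work on the event (10). Each of the first two steps below discards one further event of probability at most $\exp(-n^{1/3})$.

**Step 1: a rough bound on the operator norm.** We show that
$$\|\Sigma\|\le C\Lambda^3n^{2/3}.\tag{11}$$

Let $p=n^{1/3}$, $Y=Y_{c_0}$, and $\gamma_w=\mathcal N(w,p^{-2}I)$. By Proposition 9 and Markov's inequality, we may assume that $\int Y^pd\gamma_0\le N^{Cp^2}$.

We have $\int(d\gamma_w/d\gamma_0)^2d\gamma_0=e^{p^2|w|^2}$. So Cauchy–Schwarz gives, simultaneously for all $|w|\le1$,
$$\int Y\,d\gamma_w\le\Big(\int Y^{p/2}d\gamma_w\Big)^{2/p}\le\Big(e^{p^2}\int Y^pd\gamma_0\Big)^{1/p}\le N^{Cp}.\tag{12}$$

Let $\zeta\sim\gamma_0$. The symmetric event
$$\mathcal E=\Big\{|\zeta|^2\le4p,\ \ \max_i|\langle u_i,\zeta\rangle|\le C\sqrt\Lambda/p\Big\}$$
has probability at least $\frac12$. By symmetry, $\mathbb E_\zeta[\mathbf 1_{\mathcal E}e^{\langle\zeta,x\rangle}]\ge\frac12$ for every $x$.

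Take any $w$ with $|w|=c/\sigma$, where $c$ is small. On $\mathcal E$ we have $w+\zeta\in\Omega_{c_0}$ and $|w+\zeta|^2\le Cp$. Together with (10), this gives
$$\int Y\,d\gamma_w\ge e^{-Cp}\,\mathbb E_Xe^{\langle w,X\rangle}.$$

Applying (12) to $\pm w$ yields $\mathbb E_X\cosh\langle w,X\rangle\le e^{C\Lambda p}$. Since $r\mapsto\cosh\sqrt r$ is convex, Jensen's inequality gives $\langle\Sigma w,w\rangle\le C\Lambda^2p^2$. This proves (11).

**Step 2: the eigenvalues above $1$.** We show that
$$\operatorname{tr}(\Sigma-I)_+\le C\delta n.\tag{13}$$

Let $\Pi$ be the spectral projection of $\Sigma$ for the interval $(1,\infty)$, and put
$$A=\Pi+\tfrac1n(I-\Pi),\qquad s=\frac1{\Lambda n^{5/12}},\qquad\mu=\mathcal N(0,sA),\qquad\eta=C_1\delta .$$
The constant $C_1$ is chosen below and depends only on the constants in (10), (11) and (F2). For large $n$ we have $\eta\le c_0$.

*An upper bound for $\int Y_\eta\,d\mu$.* Apply Proposition 9 with $p=\sqrt n$. Since $Y_\eta$ vanishes outside $\sqrt nB_2^n$, Markov's inequality allows us to assume that
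$$\int_{\mathbb R^n}Y_\eta^p\,d\theta\le N^{Cn}.$$
The measure $\mu$ depends on $U$, but its density is always at most $(n/s)^{n/2}\le N^n$. Hence
$$\int Y_\eta\,d\mu\le\Big(\int Y_\eta^p\,d\mu\Big)^{1/p}\le e^{C\Lambda\sqrt n}.\tag{14}$$

*A lower bound for $\int Y_\eta\,d\mu$.* Let $\zeta\sim\mu$. Completing the square gives
$$\int Y_\eta\,d\mu=\frac{\operatorname{vol}Q}{\overline V}\;\mathbb E_X\Big[e^{s\langle AX,X\rangle/2}\;\mathbb E_\zeta\Big(\mathbf 1_{\Omega_\eta}(\zeta+sAX)\,e^{-(1+C_0\eta)|\zeta+sAX|^2/2}\Big)\Big].\tag{15}$$

Call $x\in Q$ *good* if
$$\langle Ax,x\rangle\ge\operatorname{tr}(A\Sigma)-1,\qquad|x|\le C\Lambda\sqrt n,\qquad\max_i|\langle u_i,Ax\rangle|\le C\Lambda^{5/2}n^{1/3}.$$
The variable $\langle AX,X\rangle$ takes values in $[0,N^2]$ and has mean $\operatorname{tr}(A\Sigma)$. So the first condition has $\mathbb P_X$-probability at least $N^{-2}$. By (F2), (10) and (11), the other two conditions fail with total probability at most $N^{-3}$ if $C$ is large. Thus
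$$\mathbb P_X(X\text{ is good})\ge N^{-3}.$$

Fix a good $x$. With probability at least $\frac14$, the vector $\zeta$ satisfies
$$|\zeta|^2\le s(\operatorname{tr}A+3\sqrt n),\qquad\max_i|\langle u_i,\zeta\rangle|\le C\sqrt{s\Lambda},\qquad\langle\zeta,Ax\rangle\le0 .$$
Indeed, by Chebyshev's inequality and a Gaussian union bound, the first two conditions define a symmetric event of probability at least $\frac12$. The third condition keeps at least half of it.

For such $\zeta$, the vector $\theta=\zeta+sAx$ satisfies
$$\sigma\max_i|\langle u_i,\theta\rangle|\le C\big(\Lambda\sqrt s+s\Lambda^3n^{1/3}\big)\le C_1\delta .$$
This fixes $C_1$ and shows that $\theta\in\Omega_\eta$. Moreover,
$$|\theta|^2\le s\big(\operatorname{tr}A+3\sqrt n+Cs\Lambda^2n\big)\le s(\operatorname{tr}A+C\delta n).$$

Insert these estimates and (10) into (15), and use $\operatorname{tr}A\le n$. We obtain
$$\int Y_\eta\,d\mu\ge\exp\Big(\frac s2\big[\operatorname{tr}\big(A(\Sigma-I)\big)-C\delta n\big]-Cn^{1/3}\Big).$$

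Since $\Lambda\sqrt n=s\delta n$, comparison with (14) gives $\operatorname{tr}(A(\Sigma-I))\le C\delta n$. Finally, $\operatorname{tr}(A(\Sigma-I))\ge\operatorname{tr}(\Sigma-I)_+-1$, which proves (13).

**Step 3: conclusion.** By (10) and (13),
$$\|\Sigma-I\|_{\rm tr}=2\operatorname{tr}(\Sigma-I)_+-\operatorname{tr}(\Sigma-I)\le C\delta n .$$
By (11),
$$\|\Sigma-\operatorname{Cov}Q\|_{\rm tr}=|\mathbb E_XX|^2\le\|\Sigma\|\le C\delta n.$$
The triangle inequality completes the proof. ∎

**Proof of Theorem 1(b).** By (1) and Lemma 4, the bound $L_Q\ge\ell-C/\log^2(2\alpha)$ always holds. It remains to prove that $L_Q\ge\ell-C\Lambda\delta$ with the stated probability. Since $\ell$ is bounded, we may assume $\Lambda\delta\le1$, that is, $\Lambda\le n^{1/36}$.

The body $Q$ contains a ball of radius $1/N$. By (F5), every eigenvalue of $\operatorname{Cov}Q$ is therefore at least $N^{-4}$. For $\lambda\ge N^{-4}$ we have $\log\lambda\ge-C\Lambda|\lambda-1|$. So on the event of Theorem 10,
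$$(\det\operatorname{Cov}Q)^{1/(2n)}\ge e^{-C\Lambda\delta}.$$
By (6) and Lemma 5, $(\operatorname{vol}Q)^{-1/n}\ge\ell\exp(-Cn^{-2/3})$ with probability at least $1-2\exp(-n^{1/3})$. Multiplying the two bounds gives $L_Q\ge\ell(1-C\Lambda\delta)$. ∎

**Proof of (4) and of Corollary 2.** Take $u=n^{1/3}$ in part (a), so that the error there is at most $Cn^{-1/3}$. In part (b), the first term of the minimum is at most $n^{-1/30}$ when $\Lambda\le n^{1/60}$. Otherwise the second term is at most $Cn^{-1/30}$. This proves (4).

If $\Lambda=o(n^{1/60})$, then each of $\Lambda^3n^{-1/12}$, $n^{-1/3}$ and $(\log n)/n$ is $o(\log^{-2}\alpha)$. Corollary 2 now follows from Theorem 1, (1) and (5). ∎
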